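\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\calf}{\mathcal F}
\newcommand{\calk}{\mathcal K}
\newcommand{\calp}{\mathcal P}
\newcommand{\cale}{\mathcal E}

\title{Backward equations and the stochastic Hamilton--Jacobi--Bellman
equation for marked point processes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Confortola and Fuhrman on the
stochastic Hamilton--Jacobi--Bellman equation for a controlled marked point
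process with finite or countable state space. The equation looks like a fully
coupled system of backward stochastic differential equations (BSDEs). We show
that it is triangular: one scalar BSDE determines the coupling term, and each
component then solves a scalar BSDE of its own. Well-posedness of scalar BSDEs
is derived from a single isometry, and the solution is identified with the value
function. We also state the summability conditions that the original formulation
leaves implicit, and show by examples that they cannot be dropped.
\end{abstract}

\section{Introduction}

In this paper we reprove, by simpler arguments, the results of Confortola and
Fuhrman \cite{CF} on backward stochastic differential equations (BSDEs for short)
driven by a marked point process. Our chief concern is the main result of that
paper, \cite[Theorem 5.4]{CF}, on existence and uniqueness for a stochastic
Hamilton--Jacobi--Bellman (HJB) equation. We also prove the theorem on scalar
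BSDEs on which it rests, and the theorem on optimal control which gives it its
meaning. No result of \cite{CF} is used. All references to \cite{CF} are to the
arXiv version.

Nonlinear BSDEs go back to \cite{PP}, and stochastic HJB equations to \cite{Pe},
in both cases for Brownian noise. For jump-diffusions with random coefficients
see \cite{MDST}, and for a path-dependent approach to piecewise deterministic
processes see \cite{BK}. For marked point processes, an elementary $L^1$ theory
of scalar BSDEs was developed in \cite{CFJ} by solving ordinary differential
equations between the jumps. It requires a further assumption on the jump times
and a Lipschitz condition in $L^1$, and it does not treat the HJB equation.
For the latter we know of no proof other than that of \cite{CF}, which combines a
formula of It\^o--Kunita type, two sets of energy estimates and a contraction in
a space of random fields.

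After the preliminaries of section \ref{sec-not}, we consider in section
\ref{sec-bsde} the equation
\begin{equation}\label{bsde}
Y_t+\int_t^T\!\!\int_K Z_s(y)\,q(ds\,dy)=\xi+\int_t^T f_s(Y_s,Z_s)\,dA_s,
\qquad t\in[0,T].
\end{equation}
Here $q$ is the compensated random measure of the point process, and $A$ is the
compensator of the number of jumps. We obtain \cite[Theorem 3.4]{CF}, with its
threshold $\beta>L^2+2L'$ for the exponential weight, from one isometry and the
Cauchy--Schwarz inequality. The argument needs no It\^o formula, no localization
and no change of norm. The isometry is a rearrangement of the energy identity in
\cite[Lemma 3.3]{CF}, but we prove it through conditional variances. This device
is due to El Karoui and Huang \cite{EH} and was developed in \cite{PPS,PR}.
The idea of iterating on the drift rather than on the pair $(Y,Z)$ is found in
\cite{LLQ}.

Section \ref{sec-control} describes the control problem and proves
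\cite[Theorems 4.6 and 4.10]{CF}. The verification argument is the classical one,
as in \cite{B,CF}, but a direct bound on the Girsanov density removes one of the
exponential moment conditions. Well-posedness of the HJB equation does not depend
on this theorem.

Section \ref{sec-hjb} contains the main simplification. The HJB equation is a
system of BSDEs for unknowns $v(\cdot,x)$, $V(\cdot,x,\cdot)$ indexed by the
states $x\in K$. These equations interact only through the field
\[
W_t(y)=v(t-,y)+V(t,y,y),
\]
which is the value just after a jump to $y$ at time $t$. Our observation is that
$W$ can be computed first: it equals $Y_{t-}+Z_t(y)$, where $(Y,Z)$ solves the
scalar BSDE of the control problem. Once $W$ is known, the equations for
different $x$ are separate. That their solutions give back $W$ follows by gluing
two solutions of one scalar equation and invoking uniqueness. The description of
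a BSDE by its drift between jumps and its values after jumps is taken from
\cite{CFJ}.

One point about the statement should be made at once. The existence assertion of
\cite[Theorem 5.4]{CF} is false as printed, because summability conditions needed
in its proof are missing from its hypotheses. We prove uniqueness under the
printed hypotheses, and existence once those conditions are added, in both cases
for a larger range of $\beta$. The added conditions are among the consequences of
the assumptions under which \cite{CF} applies the theorem. See Remarks
\ref{rem-compare} and \ref{rem-examples}.

\section{Notations, preliminaries and basic assumptions}\label{sec-not}

\subsection{Marked point processes}

The setting is that of \cite{CF}. On a complete probability space
$(\Omega,\calf,\PP)$, let $(T_n,\xi_n)_{n\ge1}$ be a marked point process with
marks in a measurable space $(K,\calk)$. The times $T_n\in(0,\infty]$ increase
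strictly as long as they are finite, and $T_n\to\infty$. We put
$p=\sum_n\delta_{(T_n,\xi_n)}$ and $N_t=p((0,t]\times K)$. The completed
filtration generated by $p$ is $(\calf_t)$, and $\calp$ is its predictable
$\sigma$-algebra. We fix a horizon $T>0$ and write $\int_s^t$ for $\int_{(s,t]}$.

A \emph{field} is a $\calp\otimes\calk$-measurable real function $Z_t(y)$.
We assume that $p$ has compensator $\phi_t(dy)\,dA_t$, where $\phi$ is a
predictable probability kernel and $A$ is adapted, increasing and
\emph{continuous}, with $A_0=0$. Thus, writing $\phi_t(z)=\int_Kz(y)\,\phi_t(dy)$,
\begin{equation}\label{comp}
\E\int_0^T\!\!\int_K Z_t(y)\,p(dt\,dy)=\E\int_0^T\phi_t(Z_t)\,dA_t
\qquad\text{for every field }Z\ge0 .
\end{equation}
The abbreviation ``a.e.'' refers to $dA_t\,d\PP$ for processes and to
$\phi_t(dy)\,dA_t\,d\PP$ for fields. By \eqref{comp}, two fields that agree at all
the points $(T_n,\xi_n)$ with $T_n\le T$ agree a.e. Since $A$ is continuous, a
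c\`adl\`ag process $Y$ agrees a.e.\ with its left limit $Y_-$.

Given a deterministic $\xi_0\in K$, the state process is $X_t=\xi_{N_t}$. For
$s\ge t$ and $x\in K$ we set $X^{t,x}_s=x$ if $N_s=N_t$, and $X^{t,x}_s=X_s$
otherwise. In particular $X=X^{0,\xi_0}$.

\subsection{Stochastic integrals}

Let $q=p-\phi_t(dy)\,dA_t$. If $Z$ is a field with
$\int_0^T\phi_t(|Z_t|)\,dA_t<\infty$ a.s., then $\int_0^t\int_KZ_s(y)\,q(ds\,dy)$ is
defined pathwise. It is a martingale if $Z$ belongs to the space $L^1(p)$ of
fields with $\E\int_0^T\phi_t(|Z_t|)\,dA_t<\infty$. We use two standard facts.

First, every c\`adl\`ag martingale $M$ has the form
$M_t=M_0+\int_0^t\int_KZ_s(y)\,q(ds\,dy)$ for a field $Z$ with
$\int_0^T\phi_t(|Z_t|)\,dA_t<\infty$ a.s.\ (the representation theorem, see
\cite{J,D,B}). It is square integrable if and only if
$\E\int_0^T\phi_t(Z_t^2)\,dA_t<\infty$, and then, for stopping times $\tau\le T$,
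\begin{equation}\label{var}
\E\big[(M_T-M_\tau)^2\,\big|\,\calf_\tau\big]
=\E\Big[\int_\tau^T\phi_s(Z_s^2)\,dA_s\,\Big|\,\calf_\tau\Big].
\end{equation}

Second, for $\theta\ge0$ let $\tau_\theta=\inf\{t:A_t>\theta\}\wedge T$. The event
$\{\theta<A_T\}=\{\tau_\theta<T\}$ belongs to $\calf_{\tau_\theta}$, and
$A_{\tau_\theta}=\theta$ on it. The change of variable $\theta=A_t$ gives, for any
measurable process $G\ge0$, adapted or not,
\begin{equation}\label{time}
\E\int_0^TG_t\,dA_t=\int_0^\infty\E\big[G_{\tau_\theta}1_{\{\theta<A_T\}}\big]\,d\theta .
\end{equation}

\section{The backward equation}\label{sec-bsde}

For $\beta>0$, let $L^{2,\beta}$ and $L^{2,\beta}(p)$ be the Hilbert spaces of
progressive processes $Y$ and of fields $Z$, identified a.e., with the norms
\[
|Y|_\beta^2=\E\int_0^Te^{\beta A_t}Y_t^2\,dA_t,\qquad
\|Z\|_\beta^2=\E\int_0^Te^{\beta A_t}\phi_t(Z_t^2)\,dA_t .
\]
Set $\KK^\beta=L^{2,\beta}\times L^{2,\beta}(p)$. Since
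$\int_0^Te^{-\beta A_t}dA_t\le1/\beta$, the Cauchy--Schwarz inequality shows that
$L^{2,\beta}(p)\subset L^1(p)$, and that elements of $L^{2,\beta}$ are pathwise
$dA$-integrable. A solution of \eqref{bsde} must satisfy it a.s.\ for all $t$, so
its first component is c\`adl\`ag.

\begin{hypothesis}\label{hyp-bsde}
The variable $\xi$ is $\calf_T$-measurable. For every $(\omega,t)$ the real
function $f_t(a,z)$ is defined for $a\in\R$, $z\in L^2(\phi_t)$, and:
\begin{enumerate}
\item for $(Y,Z)\in\KK^\beta$ with $Y$ c\`adl\`ag, $f_t(Y_t,Z_t)$ agrees a.e.\ with
a progressive process;
\item there are constants $L,L'\ge0$ such that
$|f_t(a,z)-f_t(a',z')|\le L'|a-a'|+L\,\phi_t(|z-z'|^2)^{1/2}$.
\end{enumerate}
\end{hypothesis}

\begin{lemma}\label{lem-iso}
Let $\xi$ be $\calf_T$-measurable with $\E\,e^{\beta A_T}\xi^2<\infty$, and let
$h\in L^{2,\beta}$. The equation
\begin{equation}\label{linear}
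Y_t+\int_t^T\!\!\int_KZ_s(y)\,q(ds\,dy)=\xi+\int_t^Th_s\,dA_s,\qquad t\in[0,T],
\end{equation}
has exactly one solution in $\KK^\beta$, and
\begin{equation}\label{iso}
\beta\,\E Y_0^2+|\beta Y-h|_\beta^2+\beta\|Z\|_\beta^2
=\beta\,\E\,e^{\beta A_T}\xi^2+|h|_\beta^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $\xi=0$ and $h=0$, then $Y$ is a martingale vanishing at $T$. So $Y=0$, its
jumps $Z_{T_n}(\xi_n)$ vanish, and $Z=0$ a.e. This proves uniqueness.

Let $R_t$ be the right-hand side of \eqref{linear}. It is continuous and of finite
variation, and the ordinary chain rule gives
$\beta\,d(e^{\beta A}R^2)=e^{\beta A}[(\beta R-h)^2-h^2]\,dA$. Hence
\begin{equation}\label{path}
\beta R_0^2+\int_0^Te^{\beta A_t}(\beta R_t-h_t)^2\,dA_t
=\beta e^{\beta A_T}\xi^2+\int_0^Te^{\beta A_t}h_t^2\,dA_t .
\end{equation}
In particular $\E R_0^2<\infty$. Let $Z$ represent the martingale
$M_t=\E[R_0|\calf_t]$, and put $Y_t=M_t-\int_0^th_s\,dA_s$. Then
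$R_t=Y_t+(M_T-M_t)$, which is \eqref{linear}.

Write $Q_t=\int_t^T\phi_s(Z_s^2)\,dA_s$. By \eqref{var} we have
$\E R_0^2=\E Y_0^2+\E Q_0$ and, at each stopping time $\tau\le T$,
\[
\E[(\beta R_\tau-h_\tau)^2\,|\,\calf_\tau]
=(\beta Y_\tau-h_\tau)^2+\beta^2\,\E[Q_\tau\,|\,\calf_\tau].
\]
By \eqref{time}, the left-hand side of \eqref{path} therefore has expectation
\[
\beta\,\E Y_0^2+|\beta Y-h|_\beta^2
+\beta\,\E\Big[Q_0+\int_0^T\beta e^{\beta A_t}Q_t\,dA_t\Big].
\]
By Fubini's theorem the last expectation is $\|Z\|_\beta^2$. All terms are
nonnegative, so this computation needs no prior integrability. It proves
\eqref{iso}, which in turn shows that $(Y,Z)\in\KK^\beta$.
\end{proof}

\begin{theorem}\label{th-bsde}
Let Hypothesis \ref{hyp-bsde} hold with $\beta>L^2+2L'$. Then \eqref{bsde} has at
most one solution in $\KK^\beta$. If
$C:=\E\,e^{\beta A_T}\xi^2+|f(0,0)|_\beta^2$ is finite, it has one, and
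$|Y|_\beta^2+\|Z\|_\beta^2\le c\,C$ with $c$ depending only on $\beta,L,L'$.
\end{theorem}

\begin{proof}
Let $(Y,Z)\in\KK^\beta$ solve \eqref{linear} with $\xi=0$ and $h\in L^{2,\beta}$.
By the Cauchy--Schwarz inequality in $\R^2$ and \eqref{iso},
\begin{equation}\label{kappa}
L'|Y|_\beta+L\|Z\|_\beta
\le\frac{L'}\beta|h|_\beta+\frac{L'}\beta|\beta Y-h|_\beta+L\|Z\|_\beta
\le\kappa|h|_\beta,\qquad
\kappa=\frac{L'+\sqrt{L'^2+\beta L^2}}{\beta}.
\end{equation}
The condition $\beta>L^2+2L'$ says exactly that $\kappa<1$.

The difference of two solutions of \eqref{bsde} solves \eqref{linear} with $\xi=0$
and $h=f(Y^1,Z^1)-f(Y^2,Z^2)\in L^{2,\beta}$. The Lipschitz condition and
\eqref{kappa} give $|h|_\beta\le\kappa|h|_\beta$. So $h=0$ and the solutions
coincide.

Now let $C<\infty$, and let $(Y^h,Z^h)$ be the solution of \eqref{linear}. The map
$\Phi(h)=f(Y^h,Z^h)$ sends $L^{2,\beta}$ to itself, and is a $\kappa$-contraction by
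\eqref{kappa}. Its fixed point $h$ gives a solution of \eqref{bsde}. The bound
follows from $|h|_\beta\le|\Phi(0)|_\beta/(1-\kappa)$ and \eqref{iso}.
\end{proof}

Both proofs apply equally on an interval $[t,T]$, with the same weight
$e^{\beta A}$.

\section{Optimal control}\label{sec-control}

The control problem is specified by a measurable space $(U,\mathcal U)$ of
actions and by three functions $r,l,g$. A \emph{control} is a predictable
$U$-valued process.

\begin{hypothesis}\label{hyp-control}
The functions $r_t(y,u)\ge0$ and $l_t(x,u)$ are bounded and
$\calp\otimes\calk\otimes\mathcal U$-measurable. The real function $g(x)$ is
$\calf_T\otimes\calk$-measurable.
\end{hypothesis}

From now on $L=\sup|r-1|$, and $f$ denotes the hamiltonian
\[
f(t,x,z)=\inf_{u\in U}\big\{l_t(x,u)+\phi_t\big(z\,(r_t(\cdot,u)-1)\big)\big\},
\qquad z\in L^1(\phi_t).
\]
Clearly $f(t,x,0)$ is bounded and $|f(t,x,z)-f(t,x,z')|\le L\,\phi_t(|z-z'|)$.
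The next assumption concerns a pair $(t,x)\in[0,T]\times K$. It is Hypothesis 4.5
of \cite{CF} when $(t,x)=(0,\xi_0)$, and Hypothesis 4.9 there when imposed for all
$(t,x)$.

\begin{hypothesis}\label{hyp-sel}
For every $Z\in L^1(p)$ there is a control $u^Z$ such that $u^Z_s$ attains the
infimum defining $f(s,X^{t,x}_{s-},Z_s)$, a.e.\ on $\Omega\times(t,T]$.
\end{hypothesis}

In particular $f(s,X^{t,x}_s,Z_s)$ then agrees a.e.\ with a predictable process.

We recall Girsanov's theorem \cite[Proposition 4.3 and Theorem 4.5]{J}. For a
bounded field $\rho\ge0$, the process
\[
\cale(\rho)_s=\exp\Big(\int_0^s\phi_\sigma(1-\rho_\sigma)\,dA_\sigma\Big)
\prod_{T_n\le s}\rho_{T_n}(\xi_n)
\]
is a nonnegative local martingale, hence a supermartingale. If it is a
martingale, then $p$ has compensator $\rho_s(y)\,\phi_s(dy)\,dA_s$ under the
probability $\cale(\rho)_T\,\PP$.

Given $(t,x)$ and a control $u$, we take $\rho_s(y)=r_s(y,u_s)$ for $s>t$ and
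$\rho_s=1$ for $s\le t$. We set $\PP_u=\cale(\rho)_T\,\PP$ and define the cost
\[
J_t(x,u)=\E_u\Big[\int_t^Tl_s(X^{t,x}_s,u_s)\,dA_s+g(X_T^{t,x})\,\Big|\,\calf_t\Big].
\]
In \cite{CF} the control acts from time $0$. By Bayes' formula, $J_t(x,u)$ is a
version of the conditional cost defined there. The associated BSDE is
\begin{equation}\label{bsde-control}
Y_s+\int_s^T\!\!\int_KZ_\sigma(y)\,q(d\sigma\,dy)
=g(X_T^{t,x})+\int_s^Tf(\sigma,X^{t,x}_\sigma,Z_\sigma)\,dA_\sigma,\qquad s\in[t,T].
\end{equation}
Its generator satisfies Hypothesis \ref{hyp-bsde} with constants $L$ and $L'=0$.

\begin{theorem}\label{th-control}
Let Hypothesis \ref{hyp-control} hold, and Hypothesis \ref{hyp-sel} at $(t,x)$.
Suppose that $\beta>L^2$ and $\E[e^{\beta A_T}(1+g(X^{t,x}_T)^2)]<\infty$. Then each
$\PP_u$ is a probability, \eqref{bsde-control} has a unique solution $(Y,Z)$ in
$\KK^\beta$, and
\[
Y_t=J_t(x,u^Z)\le J_t(x,u)\qquad\text{a.s., for every control }u.
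\]
\end{theorem}

\begin{proof}
The solution is given by Theorem \ref{th-bsde}; we set $Z=0$ on $[0,t]$. Fix $u$
and put $\Lambda=\cale(\rho)$. From the definition,
$\Lambda_s^2=\cale(\rho^2)_s\exp\int_0^s\phi_\sigma((\rho_\sigma-1)^2)\,dA_\sigma$.
Hence, for stopping times $\tau\le T$ and random variables $\eta$,
\[
\E\big[\Lambda_\tau^2e^{-L^2A_\tau}\big]\le1,\qquad
\E\big[\Lambda_\tau|\eta|\big]\le\big(\E\,e^{L^2A_T}\eta^2\big)^{1/2}.
\]
Taking indicators for $\eta$, we see that the variables $\Lambda_\tau$ are uniformly
integrable, so $\Lambda$ is a martingale. Taking $\eta=A_T$ and
$\eta=g(X^{t,x}_T)$, we see that the cost is $\PP_u$-integrable. By \eqref{time},
used twice,
\[
\E_u\int_0^T\phi_s(|Z_s|)\,dA_s=\E\int_0^T\Lambda_s\phi_s(|Z_s|)\,dA_s
\le\|Z\|_\beta\Big(\E\int_0^T\Lambda_s^2e^{-\beta A_s}dA_s\Big)^{1/2}
\le\frac{\|Z\|_\beta}{\sqrt{\beta-L^2}} .
\]
So the integral of $Z$ with respect to $p-\rho\,\phi\,dA$ is a $\PP_u$-martingale.
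Conditioning \eqref{bsde-control} at $s=t$ gives
\[
Y_t=J_t(x,u)+\E_u\Big[\int_t^T\!\big\{f(s,X^{t,x}_s,Z_s)-l_s(X^{t,x}_s,u_s)
-\phi_s(Z_s(\rho_s-1))\big\}\,dA_s\,\Big|\,\calf_t\Big].
\]
This holds $\PP$-a.s., because $\PP_u=\PP$ on $\calf_t$. The integrand is
nonpositive, and it vanishes a.e.\ for $u=u^Z$.
\end{proof}

The further condition $\E\exp((3+(\sup r)^4)A_T)<\infty$, implied by the
assumptions of \cite[Theorems 4.6 and 4.10]{CF}, is thus not needed.

\section{The stochastic Hamilton--Jacobi--Bellman equation}\label{sec-hjb}

In this section $K$ is finite or countable and $\calk$ consists of all its
subsets. We assume Hypothesis \ref{hyp-control}, and Hypothesis \ref{hyp-sel} for
all $(t,x)$.

\subsection{A gluing lemma}

Let $Y$ be a c\`adl\`ag adapted process. A field $\hat Y$ is a \emph{post-jump
field} of $Y$ if a.s.\ $Y_{T_n}=\hat Y_{T_n}(\xi_n)$ whenever $T_n\le T$. By
\eqref{comp}, two post-jump fields of $Y$ agree a.e. Given a pathwise
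$dA$-integrable process $G$, we say that $dY=-G\,dA$ \emph{between jumps} if a.s.\
$Y_t=Y_s+\int_t^sG\,dA$ whenever $t\le s\le T$ and $N_t=N_s$.

Since $q=p-\phi\,dA$ and there are finitely many jumps in $[0,T]$, the equation
\eqref{linear}, for $Z\in L^1(p)$ and pathwise integrable $h$, is equivalent to
\begin{equation}\label{dict}
Y_T=\xi,\qquad Y_-+Z\text{ is a post-jump field of }Y,\qquad
dY=-(h+\phi(Z))\,dA\ \text{ between jumps}.
\end{equation}
The following observation takes the place of the It\^o--Kunita formula of
\cite[Lemma 5.1]{CF}.

\begin{lemma}\label{lem-glue}
For each $x\in K$, let $Y^x$ have post-jump field $\hat Y^x$ and satisfy
$dY^x=-G^xdA$ between jumps. Then $Y_t=Y_t^{X_t}$ is c\`adl\`ag and adapted, has
post-jump field $\hat Y^y_t(y)$, and satisfies $dY_t=-G_t^{X_t}dA_t$ between jumps.
The same holds on $[t,T]$ with $X^{t,x}$ in place of $X$.
\end{lemma}

\begin{proof}
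The state is constant between jumps and equals $\xi_n$ at time $T_n$.
Measurability is preserved because $K$ is countable.
\end{proof}

\subsection{The equation}

Let $\HH_\beta$ be the space of pairs $(v,V)$ such that each $v(\cdot,x)$ is
progressive, each $V(\cdot,x,\cdot)$ is a field, and
\[
\sup_x|v(\cdot,x)|_\beta^2+\sup_x\|V(\cdot,x,\cdot)\|_\beta^2+|v(\cdot,X_\cdot)|_\beta^2
+\E\int_0^T\!\!\int_Ke^{\beta A_t}|v(t,y)+V(t,y,y)|^2\phi_t(dy)\,dA_t
\]
is finite. Two pairs are identified if this quantity vanishes for their
difference. The HJB equation requires that a.s., for all $t\in[0,T]$ and $x\in K$,
\begin{equation}\label{hjb}
\begin{split}
v(t,x)&+\int_t^T\!\!\int_KV(s,x,y)\,q(ds\,dy)\\
=g(x)&+\int_t^T\!\!\int_K\big(v(s,y)-v(s,x)+V(s,y,y)-V(s,x,y)\big)\,\phi_s(dy)\,dA_s\\
&+\int_t^Tf\big(s,x,v(s,\cdot)-v(s,x)+V(s,\cdot,\cdot)\big)\,dA_s .
\end{split}
\end{equation}
Here $V(s,\cdot,\cdot)$ stands for $y\mapsto V(s,y,y)$.

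Below, $S$ denotes either a constant process $x\in K$ or the process $X$. We
measure the data along $S$ by
\[
C(S)=\E\Big[e^{\beta A_T}g(S_T)^2+\int_0^Te^{\beta A_t}f(t,S_t,0)^2\,dA_t\Big].
\]
The main result is the following. It is proved in subsection \ref{sec-proof}.

\begin{theorem}\label{th-hjb}
Let $\beta>\max(L^2,\,2L+3)$. Then \eqref{hjb} has at most one solution in
$\HH_\beta$. It has one if
\begin{equation}\label{sum}
\sup_{x\in K}C(x)+C(X)<\infty .
\end{equation}
\end{theorem}

\begin{remark}\label{rem-compare}
In \cite[Theorem 5.4]{CF} it is assumed that $\beta\ge\beta_0$, where $\beta_0>1$
satisfies
\[
\frac{2(2L^2+3)}{\beta_0-1}+\frac{8(2L^2+3)}{\beta_0}\Big(1+\frac1{\beta_0}\Big)<1 .
\]
This forces $\beta>16L^2+24$, which is within our range.

The only summability condition printed there is
$\sup_x\E\,e^{\beta A_T}g(x)^2<\infty$. The rest of \eqref{sum} is used tacitly, in
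solving the equations for fixed $x$ and in the omitted verification that the
fixed point map takes its values in $\HH_\beta$. It holds as soon as
$\E\,e^{\beta A_T}<\infty$ and $\E\,e^{\beta A_T}g(X_T)^2<\infty$, and both
conditions are assumed when the theorem is applied in \cite[Theorem 5.5]{CF}.
For finite $K$ the second one is automatic.
\end{remark}

We now put \eqref{hjb} and \eqref{bsde-control} into a common form. Set
$H(t,x,z)=f(t,x,z)+\phi_t(z)$. For $W\in L^{2,\beta}(p)$ consider the problem
\[
Y_T=g(S_T),\qquad dY_t=-H(t,S_t,W_t-Y_t)\,dA_t\quad\text{between jumps}.
\tag*{$\mathrm P(S,W)$}
\]
A solution is required to be c\`adl\`ag and adapted, with $|Y|_\beta<\infty$, and to
have a post-jump field with $\|\hat Y\|_\beta<\infty$. These two bounds say that
$(Y,\hat Y-Y_-)\in\KK^\beta$. The problem depends only on the a.e.\ class of $W$.

Substituting in \eqref{dict}, and replacing processes by their left limits in the
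$dA$-integrals where needed, we obtain three equivalences.
\begin{itemize}
\item[(a)] $Y$ solves $\mathrm P(S,W)$ if and only if $(Y,\hat Y-Y_-)$ solves in
$\KK^\beta$ the BSDE with final condition $g(S_T)$ and generator
\[
F_t(a,z)=H(t,S_t,W_t-a)-\phi_t(z).
\]
\item[(b)] $(Y,Z)\in\KK^\beta$ solves \eqref{bsde-control} for $(t,x)=(0,\xi_0)$ if
and only if $\hat Y=Y_-+Z$ is a post-jump field of $Y$, and $Y$ solves
$\mathrm P(X,\hat Y)$.
\item[(c)] $(v,V)\in\HH_\beta$ solves \eqref{hjb} if and only if every
$v^x=v(\cdot,x)$ has post-jump field $\hat v^x_t(y)=v(t-,x)+V(t,x,y)$ and solves
$\mathrm P(x,W)$, where
\begin{equation}\label{W}
W_t(y)=\hat v^y_t(y)=v(t-,y)+V(t,y,y).
\end{equation}
\end{itemize}
For (c), note that the drift in \eqref{hjb} is
$h=H(t,x,W_t-v^x_t)-\phi_t(V(t,x,\cdot))$, and that its last term cancels against
$\phi(Z)$ in \eqref{dict}. Note also that the last term in the definition of
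$\HH_\beta$ is $\|W\|_\beta^2$.

\subsection{Application to control problems and BSDEs}

The identification of the solution, \cite[Theorem 5.5]{CF}, is now immediate.

\begin{theorem}
Let $\beta>\max(L^2,2L+3)$, and assume \eqref{sum} and $\E\,e^{\beta A_T}<\infty$.
Let $(v,V)$ be the solution of \eqref{hjb}, and define $W$ by \eqref{W}. For every
$(t,x)$, the solution of \eqref{bsde-control} is
\[
Y_s=v(s,X^{t,x}_s),\qquad Z_s(y)=W_s(y)-v(s-,X^{t,x}_{s-}),
\]
and $v(t,x)=\operatorname*{ess\,inf}_uJ_t(x,u)$ a.s.
\end{theorem}

\begin{proof}
By (c) and Lemma \ref{lem-glue}, this process $Y$ has post-jump field $W$ and
satisfies $dY_s=-H(s,X^{t,x}_s,W_s-Y_s)\,dA_s$ between jumps. By \eqref{dict},
$(Y,Z)$ solves \eqref{bsde-control}. Since $X^{t,x}_s\in\{x,X_s\}$, the pair is in
$\KK^\beta$ and $\E\,e^{\beta A_T}g(X^{t,x}_T)^2<\infty$. Theorem \ref{th-control}
gives the rest.
\end{proof}

\subsection{Proof of Theorem \ref{th-hjb}}\label{sec-proof}

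\emph{Step 1: the problem with $W$ given.} We apply Theorem \ref{th-bsde} to the
generator $F$ in (a), after setting $W_t=0$ on the predictable null set where
$\phi_t(W_t^2)=\infty$. This generator has Lipschitz constants $L+1$ in $a$ and $1$
in $z$, so the threshold is $1+2(L+1)=2L+3$. Moreover
\[
|F(0,0)|_\beta\le|f(\cdot,S,0)|_\beta+(L+1)\|W\|_\beta .
\]
For measurability, note that the predictable sets
$\{(\omega,s):s>t,\ N_{s-}=N_t\}$, with $t$ rational, cover $\Omega\times(0,T]$, and
that $X^{t,x}_{s-}=x$ on the set with index $t$. By Hypothesis \ref{hyp-sel},
$f(s,x,Z_s)$ is therefore a.e.\ predictable for each $x\in K$ and $Z\in L^1(p)$.
Taking $Z=W-Y_-$ gives the first condition of Hypothesis \ref{hyp-bsde}.

We conclude that $\mathrm P(S,W)$ has at most one solution, and that it has one if
$C(S)<\infty$. In that case
\begin{equation}\label{bound}
|Y|_\beta^2+\|\hat Y-Y_-\|_\beta^2\le c\,\big(C(S)+\|W\|_\beta^2\big),
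\end{equation}
with $c$ depending only on $\beta$ and $L$.

\medskip
\emph{Step 2: uniqueness.} Let $(v,V)\in\HH_\beta$ solve \eqref{hjb}, and define $W$
by \eqref{W}. By (c) and Lemma \ref{lem-glue}, $Y_t=v(t,X_t)$ has post-jump field
$W$ and solves $\mathrm P(X,W)$. The required bounds are part of the definition of
$\HH_\beta$. By (b), $(Y,W-Y_-)$ solves \eqref{bsde-control} for $(0,\xi_0)$, and
this equation has at most one solution because $\beta>L^2$. So $W$ is determined
by the data. By Step 1, so are all the $v^x$ and $\hat v^x$, and hence $(v,V)$.

\medskip
\emph{Step 3: existence.} Since $C(X)<\infty$ and $\beta>L^2$, equation
\eqref{bsde-control} for $(0,\xi_0)$ has a solution $(Y,Z)\in\KK^\beta$. Put
$W=Y_-+Z$. By (b), $Y$ has post-jump field $W$ and solves $\mathrm P(X,W)$. For each
$x$, let $v^x$ be the solution of $\mathrm P(x,W)$, and set
\[
v(t,x)=v^x_t,\qquad V(t,x,y)=\hat v^x_t(y)-v^x_{t-}.
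\]
We have to check that this pair gives back $W$ through \eqref{W}.

Fix $x$, and apply Lemma \ref{lem-glue} to the family which has $v^x$ at the index
$x$ and $Y$ at every other index. The glued process
\[
Y'_t=v^x_t\,1_{\{X_t=x\}}+Y_t\,1_{\{X_t\ne x\}}
\]
has the final value and the drift prescribed by $\mathrm P(X,W)$. Its post-jump
field is $\hat v^x_t(y)1_{\{y=x\}}+W_t(y)1_{\{y\neq x\}}$. Both norms are finite,
since only two processes are involved. Thus $Y'$ solves $\mathrm P(X,W)$, and
$Y'=Y$ by Step 1.

As $K$ is countable, it follows that a.s.\ $v(t,X_t)=Y_t$ for all $t$. By Lemma
\ref{lem-glue}, $\hat v^y_t(y)$ is then a post-jump field of $Y$, so it equals $W$
a.e. This is \eqref{W}. The first two terms in the definition of $\HH_\beta$ are
finite by \eqref{bound} and \eqref{sum}, and the other two are $|Y|_\beta^2$ and
$\|W\|_\beta^2$. By (c), $(v,V)$ solves \eqref{hjb}. \qed

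\begin{remark}\label{rem-examples}
The two examples below satisfy all the printed hypotheses of
\cite[Theorem 5.4]{CF}, yet \eqref{hjb} has no solution in $\HH_\beta$. In both,
$T=1$, $U$ is a single point and $r=1$, so that $f=l$.
\begin{enumerate}
\item \emph{The condition on $f(t,x,0)$ cannot be dropped.} Let $K$ be a single
point, $T_1$ uniform on $(0,1)$, $T_2=\infty$, $l=1$ and $g=0$. Then
$A_t=-\log(1-t\wedge T_1)$, and $A_T-A_t$ is a standard exponential variable
given $T_1>t$. A solution would satisfy $v(t)=\E[A_T-A_t|\calf_t]=1_{\{t<T_1\}}$.
But then $|v|_\beta^2=\E(e^{\beta A_T}-1)/\beta=\infty$ for all $\beta\ge1$.

\item \emph{The condition on $g(X_T)$ cannot be dropped.} Let $K=\mathbb N$, and let
$N$ be a standard Poisson process whose marks are independent of it and i.i.d.\
with full support. Then $A_t=t$. Take $l=0$ and
$g(x)=\PP(X_T=x)^{-1/2}1_{\{X_T=x\}}$. We have $\E\,g(x)^2=1$ for every $x$, while
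$\E\,g(X_T)^2=\infty$. If a solution existed, Step 2 would give
$g(X_T)=Y_0+\int_0^T\int_KZ_s(y)\,q(ds\,dy)$ with $Y_0$ deterministic and
$Z\in L^{2,\beta}(p)$. Then $g(X_T)$ would be square integrable, a contradiction.
\end{enumerate}
\end{remark}

\end{document}
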